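\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vph}{\mathrm{Var}\,[\hat\theta(t)-\hat\theta(0)]}

\begin{document}

\title{Temporal coherence of a Bose-condensed gas:\\ the $T\ln T$ law of phase diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article studies the spreading of the condensate phase in an isolated, homogeneous, three-dimensional Bose gas, within the linearized Beliaev-Landau kinetic theory. The first tool is a coercivity inequality for the collision operator that is uniform at high temperature. The second is a variational principle with an explicit, nearly optimal trial function. For $k_BT\gg\rho g$ we prove that the phase diffusion coefficient is
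$D=D_0[\ln(k_BT/\rho g)+c_0+o(1)]$, with $D_0=k_BT/[2\pi(\pi-4\ln2)\hbar N]$. This replaces the conjectured linear law. We obtain the phase variance at all times, with a uniform error bound. Diffusion is preceded by a $t\ln t$ regime, in which the correlation function of the phase derivative is $2D_0/t$ whatever the interaction strength. At every temperature we also prove the long-time expansion of Castin and Sinatra and calculate its next term.
\end{abstract}

\section{Description of the problem}

A gas of $N$ spinless bosons of mass $m$ fills a three-dimensional periodic box of volume $V$, with density $\rho=N/V$. The scattering length $a>0$ fixes the coupling constant $g=4\pi\hbar^2a/m$ and the healing length $\xi=\hbar/(2m\rho g)^{1/2}$. The gas is dilute, its temperature $T$ is far below the critical temperature $T_c$, and it is isolated after its preparation at equilibrium. The relevant parameter is
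\be
\Theta=k_BT/\rho g .
\ee
Since $k_BT_c/\rho g\propto(\rho a^3)^{-1/3}$, the high-temperature regime $\Theta\gg1$ is compatible with $T\ll T_c$. It is the regime reached when the interactions are made weaker at fixed $T/T_c$.

Temporal coherence is limited by the spreading of the condensate phase $\hat\theta$. The main result of Castin and Sinatra \cite{CS}, based on their work with Witkowska \cite{SCW}, is that at long times
\be
\Vph=At^2+2D(t-t_{\rm off})+O(1/t),\qquad
A=\frac{{\rm Var}\,E}{\hbar^2}\left(\frac{d\mu_{\rm mc}}{dE}\right)^2,
\label{eq:CS}
\ee
where $E$ is the energy and $\mu_{\rm mc}$ the microcanonical chemical potential. The coefficients $D$ and $t_{\rm off}$ were computed numerically from kinetic equations, and their low-temperature power laws were derived.

Two points remained open. The first is the high-temperature regime. There a linear growth of $D$ with $T$ is conjectured in \cite{CS}, while \cite{SCW} presents this law as approximate and expects logarithmic corrections. We show that $D$ grows as $T\ln T$, we find the prefactor in closed form, and we extend (\ref{eq:CS}) to all times in this regime. The second point is the remainder in (\ref{eq:CS}). It rests on a $t^{-3}$ decay of correlations that was inferred in \cite{SCW} from numerics and from an approximate Gaussian model. We prove this decay and give its amplitude.

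The theory has since been extended to trapped bosons \cite{trap} and to paired fermions \cite{KCS,fermi}. The linearized collision operator has been analysed mathematically for a linear or a quadratic dispersion relation \cite{EPV,ET,Esc,BL}. To our knowledge these works do not settle the two points above. The logarithm comes from all the energies between $\rho g$ and $k_BT$, so we keep the full Bogoliubov spectrum and amplitudes. Our starting point is the kinetic theory of \cite{CS,SCW}, at leading order in the system size. The results are proved for that theory, which we do not rederive from the many-body Hamiltonian.

Section \ref{sec:kin} recalls the kinetic theory, and section \ref{sec:op} establishes the properties of the collision operator that we need. The long-time limit at fixed temperature is treated in section \ref{sec:tail}. Section \ref{sec:high} deals with high temperatures: the results are stated in \ref{sub:res}, explained by scaling in \ref{sub:scal}, proved in \ref{sub:var} and \ref{sub:two}, and discussed in \ref{sub:phys}.

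\section{Reminder of kinetic theory}
\label{sec:kin}

\subsection{Phase derivative and Beliaev-Landau processes}

We take the following from \cite{CS,SCW}. Let $\epsilon_k$, $U_k$, $V_k$ be the Bogoliubov energies and amplitudes, and $\hat n_\kk$ the quasi-particle numbers. Then
\be
-\hbar\dot{\hat\theta}=\mu(T=0)+\frac gV\sum_{\kk\neq{\bf 0}}(U_k+V_k)^2\,\hat n_\kk ,
\label{eq:thdot}
\ee
\be
\Vph=At^2+2\int_0^td\tau\,(t-\tau)\,C_{\rm mc}(\tau),
\label{eq:var}
\ee
where $C_{\rm mc}$ is the microcanonical correlation function of $\dot{\hat\theta}$. One defines $D=\int_0^\infty C_{\rm mc}\,d\tau$ and $Dt_{\rm off}=\int_0^\infty\tau C_{\rm mc}\,d\tau$.

The equal-time covariance of the $\hat n_\kk$ is $\bar n_k(1+\bar n_k)\delta_{\kk,\kk'}$, with the energy fluctuation projected out, $\bar n_k$ being the Bose law. The fluctuations evolve according to the linearization around $\bar n_k$ of
\begin{align}
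\dot n_\kk&=-\frac{g^2\rho}{\hbar\pi^2}\int d^3k'\left[{\cal T}(\kk,\kk')-\tfrac12{\cal T}(\kk',\kk-\kk')\right],
\label{eq:kin}\\
{\cal T}(\kk_1,\kk_2)&={\cal A}^2\,[n_1n_2-n_3(1+n_1+n_2)]\,\delta(\epsilon_1+\epsilon_2-\epsilon_3).
\nonumber
\end{align}
Here $\kk_3=\kk_1+\kk_2$ and ${\cal A}=U_1U_2U_3+V_1V_2V_3+(U_3+V_3)(U_1V_2+V_1U_2)$.

\subsection{Symmetric form of the linearized equations}

Only isotropic fluctuations enter (\ref{eq:thdot}). We label the modes by $x=\epsilon_k/\rho g$ and set
\be
p(x)=(U_k+V_k)^2=\frac{x}{1+\sqrt{1+x^2}},\qquad v(x)=\frac{x}{\sqrt{1+x^2}},\qquad b(u)=\frac{u/2}{\sinh(u/2)} .
\ee
Then $(k\xi)^2=xp$ and $2\xi^2k\,dk=v\,dx$. A collision involves energies $x$, $y$ and $z=x+y$. For a function $f(x)$ and a symmetric function $J(x,y)$ we define
\be
\Delta f=f(x)+f(y)-f(z),\qquad
\dv J(x)=\int_0^\infty\!dy\,J(x,y)-\frac12\int_0^x\!dy\,J(y,x-y),
\ee
so that
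\be
\frac12\iint J\,\Delta f=\int f\dv J .
\label{eq:parts}
\ee
Integrals without bounds run over positive energies.

Put $n=\bar n+\bar n(1+\bar n)f$ in (\ref{eq:kin}). The bracket in $\cal T$ becomes $\bar n_x\bar n_y(1+\bar n_z)\Delta f$. With $k''=|\kk\pm\kk'|$ one has $d^3k'=(2\pi/k)\,k'dk'\,k''dk''$. The triangle inequalities hold automatically on the energy shell, because $\epsilon_k$ is convex and increasing. We obtain
\be
M\,\partial_sf=-\dv(W\Delta f),\qquad s=\Gamma_0t,\qquad\Gamma_0=\frac{g}{2\pi\hbar\xi^3},
\ee
with the weights
\begin{align}
M(x)&=\sqrt{xp}\;v\,\bar n(1+\bar n)=\Theta^2x^{-2}\sqrt{xp}\;v\,b(x/\Theta)^2,\\
W(x,y)&=P\,\bar n_x\bar n_y(1+\bar n_z)=W_0\,P\;b(x/\Theta)\,b(y/\Theta)\,b(z/\Theta),\qquad W_0=\frac{\Theta^3}{xyz},
\label{eq:W}\\
P(x,y)&=v_xv_yv_z\,{\cal A}^2=v_xv_yv_z\,\frac{(3p_xp_yp_z+\Delta p)^2}{16\,p_xp_yp_z}.
\label{eq:P}
\end{align}
The last form follows from $U\pm V=p^{\pm1/2}$.

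We introduce the scalar product $\langle f,h\rangle=\int Mfh$, its norm $\|\cdot\|$, and the quadratic form
\be
Q(f)=\frac12\iint W(\Delta f)^2 .
\ee
This form is closed on its maximal domain by Fatou's lemma. It defines a self-adjoint operator $L\ge0$, and the kinetic equation is $\partial_sf=-Lf$. Energy conservation reads $Lx=0$. Writing $f_\perp=f-x\langle x,f\rangle/\langle x,x\rangle$, we have
\be
\boxed{\;C_{\rm mc}(t)=\frac{g\Gamma_0}{2\pi\hbar V}\,c(s),\qquad c(s)=\langle p_\perp,e^{-sL}p_\perp\rangle=\int d\nu(\omega)\,e^{-\omega s}\;}
\label{eq:C}
\ee
where $\nu$ is a positive spectral measure. In particular $C_{\rm mc}$ is positive and decreasing. Finally $p_\perp=p-\alpha x$. Differentiating the thermal averages of (\ref{eq:thdot}) and of the energy with respect to $T$ gives $\alpha=N\,d\mu_{\rm mc}/dE$. Since $0<p<x/2$, one has $0<\alpha<1/2$.

\section{General properties of the collision operator}
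\label{sec:op}

We write $F\lesssim G$ for $F\le{\rm const}\times G$, and $F\asymp G$ when this holds both ways. Unless otherwise stated, the constants are independent of all parameters for $\Theta\ge1$. For $\Theta<1$ they may depend on $\Theta$.

\subsection{Size of the weights}

We have $p\asymp v\asymp x/(1+x)$, $b(u)\asymp(1+u)e^{-u/2}$ and $0\le1-b(u)\lesssim u$. Moreover
\[
0\le\Delta p\lesssim p_xp_yp_z .
\]
Indeed $\Delta p=-\int_0^xdx'\int_0^ydy'\,p''(x'+y')$ with $0\le-p''(x)\lesssim x$, which gives the lower bound and settles $z\le2$. For $z>2$ and $x\le y$ one has $\Delta p\le p_x$ and $p_y\asymp p_z\asymp1$. Hence $P\asymp(p_xp_yp_z)^2$, and $P=1+O(1/x)$ for $1\le x\le y$. It follows that
\be
W\asymp\chi(x)\chi(y)\chi(z)\,e^{-z/\Theta},\qquad\chi(x)=\frac{x(\Theta+x)}{(1+x)^2},\qquad
M\asymp\frac{(\Theta+x)^2}{(1+x)^{3/2}}\,e^{-x/\Theta}.
\label{eq:size}
\ee
In particular $\langle x,x\rangle\asymp\Theta^{7/2}$ and $\alpha\lesssim1/\Theta$.

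\subsection{A coercivity inequality}

The operator $L$ has no spectral gap. What replaces it is the following inequality, valid when $Q(f)$ is finite and $xf$ is integrable on bounded intervals:
\be
\boxed{\;\int wf_\perp^2\lesssim Q(f),\qquad w(x)=\frac{x(\Theta+x)^3}{(1+x)^3}\,e^{-x/\Theta}\;}
\label{eq:coer}
\ee
For a linear spectrum, an inequality of this type was obtained by compactness in \cite{ET}. We need a constant that does not depend on $\Theta$, so we reconstruct $f$ explicitly from $\Delta f$.

\medskip\noindent{\sl Averaging over the decay channels:}
Let $G(z)=\int_0^1du\,6u(1-u)\,\Delta f(uz,z-uz)$. Since $\chi(uz)\gtrsim u\chi(z)$ for $u\le1$, equation (\ref{eq:size}) and Jensen's inequality give
\be
Q(f)\gtrsim\int\frac{dz}{z}\,Z(z)^2G(z)^2,\qquad Z(z)^2=z^2\chi(z)^3e^{-z/\Theta}.
\ee
The function $F(z)=\int_0^zdx\,x(z-x)f(x)$ obeys $F''=zf$ and $f=12F/z^3-G$. Hence $F''-12F/z^2=-zG$. The homogeneous solutions are $z^4$ and $z^{-3}$, and the latter is excluded by $F(0)=0$. Variation of the constants gives, for some number $\beta$,
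\be
h(x)\equiv f(x)-\beta x=-G(x)-\frac{12}7\int_\Theta^x\frac{dz}z\,\frac xz\,G(z)+\frac{12}7\int_0^x\frac{dz}z\left(\frac zx\right)^6G(z).
\ee

\noindent{\sl Bounding the two integrals:}
As operators from $ZG$ to $Zh$ in $L^2(dx/x)$, both have kernels $\lesssim\psi(x/z)$, where
\be
\psi(u)=\min(u,1/u)^{1/2}.
\ee
For the last integral this holds because $Z(x)/x^4$ decreases. For the first one there are two cases. If $x<z<\Theta$, we use $Z^2\asymp\Theta^3x^5/(1+x)^6$, so that $Z(x)/Z(z)\lesssim(z/x)^{1/2}$. If $\Theta<z<x$, we use $Z^2\asymp x^2e^{-x/\Theta}$, so that the kernel is $\lesssim(x/z)^2e^{-x/(2z)}$.

As $\int\psi\,du/u$ is finite, Young's convolution inequality in the variable $\ln x$ yields $\int Z^2h^2dx/x\lesssim Q(f)$. For $x\ge1$ one has $Z^2/x\asymp w$, so $\int_1^\infty wh^2\lesssim Q(f)$.

\medskip\noindent{\sl Low energies and projection:}
For $x\le1\le y\le2$ we have $W\asymp w(x)\asymp\Theta^3x$, while $w\asymp\Theta^3$ on $[1,3]$. We multiply $h(x)^2\le3[(\Delta f)^2+h(y)^2+h(x+y)^2]$ by $\Theta^3x$ and integrate over this square. This gives $\int_0^1wh^2\lesssim Q(f)$.

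Finally $f_\perp=h_\perp$. From (\ref{eq:size}),
\be
\int M^2x^2/w\lesssim\Theta^3,\qquad\int wx^2\lesssim\Theta^4,\qquad\int w\lesssim\Theta^3 .
\label{eq:mom}
\ee
With the Cauchy-Schwarz inequality and $\langle x,x\rangle^2\asymp\Theta^7$, the first two bounds give $\int wh_\perp^2\lesssim\int wh^2$. This proves (\ref{eq:coer}).

\subsection{Low-energy phonons}

Expanding $\dv(W\Delta f)$, we write $Lf=\Gamma f+M^{-1}\int dy\,K(x,y)f(y)$, with
\be
M\Gamma=\int_0^\infty\!dy\,W(x,y)+\frac12\int_0^x\!dy\,W(y,x-y),\qquad K=W(x,y)-W(\min(x,y),|x-y|).
\ee
Here $\Gamma_0\Gamma$ is the Beliaev-Landau damping rate, and
\be
Q(f)\le3\int M\Gamma f^2 .
\label{eq:up}
\ee
By (\ref{eq:size}), $M\Gamma\asymp w$ with $\Theta$-dependent constants, so $Q$ is continuous on $L^2(w\,dx)$. For $x\le1$, each of the two terms of $K$ is $\lesssim\Theta x\,\chi(y)\frac{\Theta+y}{1+y}e^{-y/\Theta}$. Thus, now with uniform constants,
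\be
|K(x,y)|\lesssim x\,w(y),\qquad M\Gamma\asymp\Theta^3x\qquad(x\le1).
\label{eq:K}
\ee

Let $x\to0$ at fixed $\Theta$. Using the identity $1-2p'+3p^2=2p(p+v)$ in (\ref{eq:P}), we find that $W(x,y)/x$ tends to $\Theta v_y^2(p_y+v_y)^2\bar n_y(1+\bar n_y)/8$, locally uniformly in $y>0$. Since $M(0)=\Theta^2/\sqrt2$, dominated convergence gives
\be
\frac{\Gamma(x)}x\to\gamma=\frac{\sqrt2}{8\Theta}\int v^2(p+v)^2\,\bar n(1+\bar n).
\ee
This is the known Landau damping of phonons \cite{SK,PS}, at a rate $v_{\rm L}k$ with $v_{\rm L}=\sqrt2\,\xi\Gamma_0\gamma$.\footnote{For $\Theta\to\infty$ the integral is equivalent to $3\pi\Theta^2/4$. Then $v_{\rm L}\sim3\pi ak_BT/4\hbar$, in agreement with \cite{SK}.}

The two terms of $K/x$ have the same limit, so $K/x\to0$. As $\int w^2/M$ is finite, (\ref{eq:K}), dominated convergence and the Cauchy-Schwarz inequality give, for $x\le1$,
\be
|(L-\Gamma)f(x)|\le x\,\varepsilon(x)\,\|f\|,
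\label{eq:gain}
\ee
where $\varepsilon$ is bounded and tends to zero as $x\to0$.

\section{$T$ fixed, $t\to\infty$: the phonon tail}
\label{sec:tail}

At every temperature $T>0$, the coefficients $D$ and $t_{\rm off}$ are finite, $C_{\rm mc}(t)\sim B/t^3$, and
\be
\boxed{\;
\begin{gathered}
\Vph=At^2+2D(t-t_{\rm off})+\frac Bt+o\!\left(\frac1t\right)\\
B=\frac{V}{\pi^2v_{\rm L}^3}\left(\frac{k_BT}{\hbar}\right)^2\left(\frac1{2N}-\frac{d\mu_{\rm mc}}{dE}\right)^2>0
\end{gathered}\;}
\label{eq:tail}
\ee

In the proof, constants may depend on $\Theta$. Let $f_s=e^{-sL}p_\perp$ and $\phi(s)=\|f_s\|=c(2s)^{1/2}$. For $s\ge1$ we split the energy axis at $\eta=s^{-1/2}$.

Above $\eta$ we have $w\gtrsim\eta M$. The spectral representation gives $Q(f_s)\le\phi(s/2)^2/s$. Since $f_s$ is orthogonal to $x$, (\ref{eq:coer}) yields $\|f_s1_{x>\eta}\|\lesssim s^{-1/4}\phi(s/2)$.

Below $\eta$ we use
\[
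f_s=e^{-s\Gamma}p_\perp-\int_0^sds'\,e^{-(s-s')\Gamma}(L-\Gamma)f_{s'},
\]
together with (\ref{eq:gain}) and $\|xe^{-\sigma\Gamma}1_{x<\eta}\|\lesssim\min(\eta,1/\sigma)^{3/2}$. The times $s'<s/2$ contribute at most $o(s^{-3/2})\int_0^s\phi$ in norm. The times $s'>s/2$ contribute $O(\eta^{1/2})\,\phi(s/2)$. Altogether
\be
\|f_s-1_{x<\eta}\,e^{-s\Gamma}p_\perp\|\lesssim o(s^{-3/2})\int_0^s\phi+s^{-1/4}\phi(s/2).
\label{eq:boot}
\ee
Since $\eta\to0$ and $s\eta\to\infty$, the subtracted term obeys
\be
\|1_{x<\eta}\,e^{-s\Gamma}p_\perp\|^2\sim M(0)\left(\tfrac12-\alpha\right)^2\int dx\,x^2e^{-2\gamma sx}=\frac{\sqrt2\,\Theta^2(\frac12-\alpha)^2}{(2\gamma s)^3}.
\label{eq:lead}
\ee

If $\phi=O(s^{-j/4})$ for an integer $0\le j\le5$, then (\ref{eq:boot}) and (\ref{eq:lead}) give $\phi=O(s^{-(j+1)/4})$. Starting from $j=0$, we reach $\phi=O(s^{-3/2})$. The right-hand side of (\ref{eq:boot}) is then $o(s^{-3/2})$, so $c(2s)$ is equivalent to (\ref{eq:lead}). In physical units this is $C_{\rm mc}\sim B/t^3$. By (\ref{eq:var}), the remainder in (\ref{eq:CS}) equals $2\int_t^\infty d\tau\,(\tau-t)C_{\rm mc}(\tau)\sim B/t$, which proves (\ref{eq:tail}).

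\section{Phase spreading at high temperature}
\label{sec:high}

\subsection{General result}
\label{sub:res}

We define
\be
\kappa=\pi-4\ln2,\qquad D_0=\frac{k_BT}{2\pi\kappa\hbar N}\simeq0.4313\,\frac{k_BT}{\hbar N},\qquad
t_\xi=\frac1{\Gamma_0\Theta}=\frac{\hbar\xi}{4ak_BT},\qquad t_{\rm th}=\sqrt\Theta\,t_\xi .
\ee
The time $t_\xi$ sets the damping of the modes $k\approx1/\xi$, and $t_{\rm th}$ sets the collision time of a thermal atom with the condensate. Uniformly for all $\Theta\ge1$ and all $t>0$,
\be
\boxed{\;\Vph=At^2+2D_0t\left\{\ln\left[1+\frac{\min(t,t_{\rm th})^2}{t_\xi^2}\right]+O(1)\right\}\;}
\label{eq:all}
\ee
There are numerical constants $c_0$ and $c_1>0$ such that, for $\Theta\to\infty$,
\be
\boxed{\;D=D_0\left[\ln\frac{k_BT}{\rho g}+c_0+o(1)\right],\qquad t_{\rm off}\sim\frac{c_1\,t_{\rm th}}{\ln(k_BT/\rho g)}\;}
\label{eq:D}
\ee
Finally, in any limit where $t/t_\xi\to\infty$ and $t/t_{\rm th}\to0$,
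\be
\boxed{\;C_{\rm mc}(t)\sim2D_0/t\;}
\label{eq:1t}
\ee
We characterize $c_0$ and $c_1$ by variational problems without parameters, but we do not evaluate them.

\subsection{Using a scaling argument}
\label{sub:scal}

For energies between $1$ and $\Theta$, far from both ends, $W\simeq W_0$ and $Mp_\perp\simeq\Theta^2x^{-3/2}$. The equation $Lf=p_\perp$ that determines $D$ is then scale invariant, which suggests $f\propto\sqrt x$. Let $\Delta_0=\sqrt x+\sqrt y-\sqrt z$. We have the exact identity
\be
\dv\frac{\Delta_0}{xyz}=\kappa\,x^{-3/2}.
\label{eq:id}
\ee
By homogeneity it suffices to check it at $x=1$. In the first integral of the divergence we set $y=(1-u)/u$ and symmetrize under $u\to1-u$. We then set $u=\sin^2\varphi$ and $\zeta=\tan(\varphi/2)$. The left-hand side becomes\footnote{The scale-invariant operator was studied by Mellin transform in \cite{Esc}. Up to normalization, $\kappa$ is one value of its Mellin symbol.}
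\be
\frac12\int_0^1du\,\frac{(\sqrt u+\sqrt{1-u}-1)^2}{u(1-u)}=4\int_0^1d\zeta\left(\frac1{1+\zeta^2}-\frac1{1+\zeta}\right)=\pi-4\ln2 .
\ee
We thus expect $f\simeq\sqrt x/(\kappa\Theta)$ and $\langle p_\perp,f\rangle\simeq(\Theta/\kappa)\int_1^\Theta dx/x$. The next subsection turns this guess into a proof.

\subsection{From a variational principle}
\label{sub:var}

For $\lambda\ge0$ let $Q_\lambda(f)=Q(f)+\lambda\|f\|^2$ and $w_\lambda=w+\lambda M$. The standard variational principle of transport theory \cite{Ziman}, also applied to phase diffusion in a different model in \cite{ZL}, reads
\be
R(\lambda)\equiv\int_0^\infty ds\,e^{-\lambda s}c(s)=\max_{f\in L^2(w_\lambda dx)}\Phi(f),\qquad\Phi(f)=2\langle p_\perp,f\rangle-Q_\lambda(f).
\ee
It follows by completing the square around $(L+\lambda)^{-1}p_\perp$. For $\lambda=0$, the maximizer $f_*=\int_0^\infty f_s\,ds$ exists by section \ref{sec:tail}, and $\Phi$ extends continuously to $L^2(w\,dx)$.

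We introduce an upper energy $X$ and treat two cases together:
\be
\mbox{(i)}\quad\lambda=0,\quad X=\Theta;\qquad\qquad\mbox{(ii)}\quad\lambda=\Theta/\sqrt X,\quad1\le X\le\Theta .
\ee

\subsubsection{Trial function and exact decomposition}

Let $\Omega$ be the region $x\ge1$, $y\ge1$, $z\le X$. We set
\be
f_0=\frac{\sqrt{\min(x,X)}}{\kappa\Theta},\qquad J=1_\Omega\,W_0\,\Delta f_0,\qquad d=\dv J,\qquad d_0=\Theta^2x^{-3/2}\,1_{1\le x\le X},
\ee
and we define two residuals,
\be
I=J-W\Delta f_0,\qquad r=Mp_\perp-d-\lambda Mf_0 .
\ee
We write $f=f_0+h$ and use (\ref{eq:parts}) and $\int d_0f_0=(\Theta/\kappa)\ln X$. This gives exactly $R(\lambda)=\Phi(f_0)+S$, with
\begin{align}
\Phi(f_0)&=\frac\Theta\kappa\ln X+\int(d-d_0+2r+\lambda Mf_0)f_0+\frac12\iint I\,\Delta f_0,
\label{eq:Phi0}\\
S&=\max_h\,[2\ell(h)-Q_\lambda(h)],\qquad\ell(h)=\int rh+\frac12\iint I\,\Delta h .
\label{eq:S}
\end{align}

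\subsubsection{Localization of the residuals}

The residuals matter only near the energies $1$ and $X$, in the following sense:
\begin{align}
\frac{r^2}{w_\lambda}+\left(|r|+|d-d_0|+\lambda Mf_0\right)f_0&\lesssim\frac\Theta x\,[\psi(x)+\psi(x/X)],
\label{eq:env1}\\
\frac{I^2}W+|I\,\Delta f_0|&\lesssim\frac\Theta{xy}\left(\frac xy\right)^{1/4}[\psi(y)+\psi(y/X)]\qquad(x\le y).
\label{eq:env2}
\end{align}

\noindent{\sl Proof of (\ref{eq:env1}):}
Since $M\lesssim\Theta^2x^{-3/2}$, we have $\lambda Mf_0^2\lesssim(\Theta/x)\psi(x/X)$. This also bounds $(\lambda Mf_0)^2/w_\lambda$. It remains to consider $d-d_0$ and $Mp_\perp-d_0$, in three ranges.

For $x<1$, we have $d=d_0=0$, $|Mp_\perp|\lesssim\Theta^2x$ and $w\asymp\Theta^3x$, which is enough.

For $1\le x\le X$, we have $w\asymp\Theta^3/x^2$, so it is enough to show that
\be
|d-d_0|+|Mp_\perp-d_0|\lesssim\Theta^2x^{-3/2}\left(\frac1x+\frac xX\right).
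\ee
For $Mp_\perp$ this follows from the explicit formulas and $\alpha\lesssim1/\Theta$. By (\ref{eq:id}), $d$ would equal $d_0$ if the flux $\Theta^2\Delta_0/(\kappa xyz)$ were not restricted to $\Omega$. We bound the omitted parts using $0\le\Delta_0\le\sqrt{\min(x,y)}$. Collisions with a partner of energy below $1$ contribute $O(\Theta^2x^{-2})$. Those with $x+y>X$ contribute $O(\Theta^2x^{-1/2}/X)$ if $x\le X/2$, and $O(\Theta^2x^{-3/2})$ otherwise.

For $x>X$, we have $d=d_0=0$, and both $|Mp_\perp|$ and $Mp_\perp^2$ are $\lesssim\Theta^2x^{-3/2}$. In case (ii) we conclude with $w_\lambda\ge\lambda M$. In case (i) we use in addition $(Mp_\perp)^2/w\lesssim(x/\Theta)^2e^{-x/\Theta}$.

\medskip\noindent{\sl Proof of (\ref{eq:env2}):}
As $f_0$ is concave, nondecreasing and zero at the origin, $0\le\Delta f_0\le f_0(x)$. Hence
\[
W_0(\Delta f_0)^2\lesssim\Theta\,\frac{\min(x,X)}{xy^2}.
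\]
Inside $\Omega$, equation (\ref{eq:W}) gives $W\asymp W_0$ and $|W-W_0|\lesssim W_0(1/x+y/X)$. The left-hand side of (\ref{eq:env2}) is then $\lesssim\Theta y^{-2}(1/x+y/X)$. Outside $\Omega$ it equals $2W(\Delta f_0)^2$. For $x<1$ this is $\lesssim\Theta p_y^2/y^2$. For $z>X$, where $y>X/2$, it is $\lesssim\Theta(X/x)^{3/4}/y^2$. Each of these three bounds implies (\ref{eq:env2}) in its region.

\subsubsection{The variance at all times}

The right-hand sides of (\ref{eq:env1}) and (\ref{eq:env2}) have integrals $O(\Theta)$. Therefore $\Phi(f_0)=(\Theta/\kappa)\ln X+O(\Theta)$ and, by the Cauchy-Schwarz inequality,
\be
\ell(h)^2\lesssim\Theta\left[Q(h)+\int w_\lambda h^2\right].
\ee
In (\ref{eq:S}) we may assume that
\be
\int w_\lambda h^2\lesssim Q_\lambda(h).
\label{eq:coer2}
\ee
In case (i), replacing $h$ by $h_\perp$ changes neither $\ell$ nor $Q$, and (\ref{eq:coer}) applies. In case (ii) it holds for all $h$, because (\ref{eq:mom}) gives $\int w(h-h_\perp)^2\lesssim\sqrt\Theta\,\|h\|^2\le\lambda\|h\|^2$.

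It follows that $0\le S\lesssim\Theta$. Since $R$ is positive and decreasing, the ranges $0<\lambda<\sqrt\Theta$ and $\lambda>\Theta$ are controlled by their end points. Thus, for all $\lambda\ge0$,
\be
R(\lambda)=\frac\Theta\kappa\ln\left[1+\min\left(\Theta,\frac{\Theta^2}{\lambda^2}\right)\right]+O(\Theta).
\label{eq:R}
\ee
Inserting (\ref{eq:C}) in (\ref{eq:var}) gives
\be
\Vph-At^2=\frac{gt}{\pi\hbar V}\int d\nu(\omega)\,s\,H(\omega s),\qquad H(u)=\frac{u-1+e^{-u}}{u^2}.
\ee
For $u\ge0$ one has $|H(u)-\frac1{1+u}|\lesssim\frac1{1+u}-\frac1{2+u}$. So the integral differs from $R(1/s)$ by at most a constant times $R(1/s)-R(2/s)$, which is $O(\Theta)$ by (\ref{eq:R}). With $s\Theta=t/t_\xi$ and $g\Theta/V=k_BT/N$, this proves (\ref{eq:all}).

\subsection{Decoupling of the two ends of the energy range}
\label{sub:two}

We now let $X\to\infty$, with $X/\Theta\to0$ in case (ii). We show that
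\be
\frac{R(\lambda)}\Theta-\frac{\ln X}\kappa\quad\mbox{tends to a constant that depends only on the case, (i) or (ii).}
\label{eq:lim}
\ee

\subsubsection{Two limiting problems}

For $Y=1$ (index $j=1$) and $Y=X$ (index $j=2$), set $(x,y)=Y(u,u')$. We measure $f_0$ and $h$ in units of $\sqrt Y/\Theta$, and $W$ in units of $\Theta^3/Y^3$. The unit is $\Theta^3/Y^2$ for $w_\lambda$ and $\lambda M$, it is $\Theta^2/Y^{3/2}$ for $M$, $d$, $d_0$ and $r$, and it is $\Theta^2/Y^{5/2}$ for $I$. Then $Q_\lambda/\Theta$, $\ell/\Theta$ and $\int w_\lambda h^2/\Theta$ keep their form. The rescaled weights converge locally uniformly to the following limits:
\begin{center}
\begin{tabular}{l|c|c|c}
 & $uu'(u+u')\,W_j$ & $w_j$ & limit of $\lambda M$\\ \hline
$j=1$ & $P(u,u')$ & $u/(1+u)^3$ & $0$\\
$j=2$, case (i) & $b(u)b(u')b(u+u')$ & $u^{-2}(1+u)^3e^{-u}$ & $0$\\
$j=2$, case (ii) & $1$ & $u^{-2}+u^{-3/2}$ & $u^{-3/2}$
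\end{tabular}
\end{center}
For $j=2$ these weights are everywhere bounded by a constant times their limits. The same holds for $W$ when $j=1$.

By dominated convergence, $\Theta\alpha$ has a limit and the rescaled $f_0,d,d_0,r,I$ converge almost everywhere. We split the integrals in (\ref{eq:Phi0}) at $x=\sqrt X$ and at $\max(x,y)=\sqrt X$ respectively. On each side, (\ref{eq:env1}) and (\ref{eq:env2}) provide a fixed integrable bound in the rescaled variables. So $\Phi(f_0)/\Theta-(\ln X)/\kappa$ converges.

Let $Q_j$ and $\ell_j$ be the forms $Q_\lambda$ and $\ell$ built with the limiting coefficients. We call $h$ admissible for the problem $j$ if $Q_j(h)+\int w_jh^2$ is finite. Let $S_j$ be the supremum of $2\ell_j-Q_j$ over admissible functions. To get (\ref{eq:lim}) we prove that $S/\Theta\to S_1+S_2$.

\medskip\noindent{\sl Upper bound:}
The maximizer $h$ of (\ref{eq:S}) has $Q_\lambda(h)=S\lesssim\Theta$ and obeys (\ref{eq:coer2}). Take a sequence realizing $\limsup S/\Theta$. Along a subsequence, the two rescaled versions of $h$ converge weakly, in $L^2$ of every compact subinterval of $(0,\infty)$, to functions $h_1$ and $h_2$. The rescaled $\Delta h$ then converge weakly on compact sets too.

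Compact sets at the two scales are disjoint for large $X$. By weak lower semicontinuity, $h_1$ and $h_2$ are admissible and $Q_1(h_1)+Q_2(h_2)\le\liminf Q_\lambda(h)/\Theta$. On compact sets the rescaled $r$ and $I$ converge strongly in $L^2$. Outside large compact sets at the two scales, their contribution to $\ell(h)/\Theta$ is uniformly small, by (\ref{eq:env1}), (\ref{eq:env2}) and the Cauchy-Schwarz inequality. Hence
\be
\limsup S/\Theta\le\sum_{j=1,2}[2\ell_j(h_j)-Q_j(h_j)]\le S_1+S_2 .
\label{eq:ub}
\ee

\noindent{\sl Lower bound:}
Functions with compact support in $(0,\infty)$ suffice to approach $S_1$. Indeed, by (\ref{eq:up}) and (\ref{eq:K}), the part $u<1/U$ of an admissible $h$ has a vanishing cost as $U\to\infty$. At the other end we multiply $h$ by $\varphi(u)=\max(0,1-u/U)$ and use
\begin{gather*}
\Delta(\varphi h)=\varphi(u+u')\Delta h+[\varphi(u)-\varphi(u+u')]h(u)+[\varphi(u')-\varphi(u+u')]h(u'),\\
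\int du'\,W_1(u,u')\,[\varphi(u)-\varphi(u+u')]^2\lesssim w_1(u)\,\frac{1+u}U\,1_{u<U}.
\end{gather*}
The second line follows from $W_1\lesssim p(u)^2/(uu'^2)$. By dominated convergence $\varphi h\to h$ for the norm $(Q_1+\int w_1h^2)^{1/2}$, for which $\ell_1$ is continuous.

Now take admissible $h_1$ and $h_2$, with $h_1$ compactly supported, and insert in (\ref{eq:S})
\be
h^\sharp(x)=\frac1\Theta\left[h_1(x)+\sqrt X\,h_2(x/X)\right].
\label{eq:sharp}
\ee
For each term at its own scale, $\sqrt W\Delta h_j$, $\sqrt{\lambda M}\,h_j$ and $\sqrt{w_\lambda}\,h_j$ converge strongly in $L^2$, by dominated convergence. The two terms thus concentrate on disjoint regions, and their cross term in $Q_\lambda/\Theta$ tends to zero. At each scale $I/\sqrt W$ and $r/\sqrt{w_\lambda}$ are bounded in $L^2$ and converge almost everywhere, hence weakly. Therefore
\[
\frac{2\ell(h^\sharp)-Q_\lambda(h^\sharp)}\Theta\to\sum_{j=1,2}[2\ell_j(h_j)-Q_j(h_j)].
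\]
So $\liminf S/\Theta\ge S_1+S_2$, which proves (\ref{eq:lim}). Equality then holds in (\ref{eq:ub}), so both suprema are attained.

\subsubsection{Diffusion coefficient and time offset}

Since $D=gR(0)/(2\pi\hbar V)$, case (i) of (\ref{eq:lim}) is the first result of (\ref{eq:D}), with $c_0$ equal to $\kappa$ times the limit.

For the second result we use $t_{\rm off}=\|f_*\|^2/[\Gamma_0R(0)]$. For $x\le1$, the equation $Lf_*=p_\perp$ and (\ref{eq:K}) give $|f_*|\lesssim\Theta^{-1}+\Theta^{-3}\int w|f_*|$. By (\ref{eq:coer}), (\ref{eq:mom}) and $Q(f_*)=R(0)$, this is $O(\Theta^{-1}\sqrt{\ln\Theta})$. The range $x\le1$ thus contributes only $O(\ln\Theta)$ to $\|f_*\|^2$.

For $x\ge1$ we write $f_*=(f_0+h)_\perp$, with $h$ the maximizer. In (\ref{eq:sharp}) we choose $h_2$ optimal, and $h_1$ compactly supported and optimal within $\delta$. Then
\[
Q(h-h^\sharp)=S-2\ell(h^\sharp)+Q(h^\sharp)\le[\delta+o(1)]\,\Theta .
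\]
As $w\gtrsim\sqrt\Theta\,M$ for $x\ge1$, (\ref{eq:coer}) gives $\|(h-h^\sharp)_\perp1_{x\ge1}\|^2\lesssim[\delta+o(1)]\sqrt\Theta$. At fixed $\delta$ the term $h_1/\Theta$ has a bounded norm. What remains of $f_0+h^\sharp$ is $F_2(x/\Theta)/\sqrt\Theta$, with $F_2(u)=\sqrt{\min(u,1)}/\kappa+h_2(u)$. The rescaled $M$ is bounded by its limit $M_2=u^{-3/2}b(u)^2$, and $M_2\lesssim w_2$. Dominated convergence, followed by $\delta\to0$, yields
\be
\frac{\|f_*\|^2}{\sqrt\Theta}\to\frac{c_1}\kappa\equiv\min_\beta\int du\,M_2(u)\,[F_2(u)-\beta u]^2 .
\ee
This limit is not zero. Indeed $h_2$ and $u$ belong to $L^2(w_2du)$ whereas $\sqrt{\min(u,1)}$ does not, so $F_2$ is not a multiple of $u$. This completes the proof of (\ref{eq:D}).

\subsubsection{Correlation function at intermediate times}

Take $\lambda=1/s$ in case (ii), so that $X=(t/t_\xi)^2$. For each fixed $\beta>0$, (\ref{eq:lim}) gives
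\[
\frac{R(\beta/s)-R(1/s)}\Theta\to-\frac2\kappa\ln\beta .
\]
These functions of $\beta$ are convex, so their derivatives converge too:
\be
\int_0^\infty d\sigma\,e^{-\beta\sigma}\,\frac{\sigma s\,c(\sigma s)}\Theta\to\frac2{\kappa\beta}.
\ee
Convergence of the Laplace transforms of positive measures implies convergence of their distribution functions at the continuity points of the limit (\cite{Feller}, section XIII.1). So the mean of $\sigma s\,c(\sigma s)/\Theta$ over any bounded interval of $\sigma$ tends to $2/\kappa$. Since $c$ decreases, short intervals on either side of $\sigma=1$ give $s\,c(s)/\Theta\to2/\kappa$. This is (\ref{eq:1t}).

\subsection{Physical implications}
\label{sub:phys}

Each octave of energy between $\rho g$ and $k_BT$, far from the two ends, adds the same amount $D_0\ln2$ to the diffusion coefficient. The octave at energy $x\rho g$ does so after a time of order $\sqrt x\,t_\xi$. In the microcanonical ensemble the variance therefore grows as $4D_0t\ln(t/t_\xi)$ between $t_\xi$ and $t_{\rm th}$, and it becomes diffusive only afterwards. No single relaxation time describes this regime.

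With the Gaussian relation between phase variance and coherence function used in \cite{CS}, the microcanonical coherence time is
\be
\frac1D\sim2\pi(\pi-4\ln2)\,\frac{\hbar N}{k_BT\,\ln(k_BT/\rho g)} .
\ee
It depends on the interaction strength only through the logarithm.

The prefactor is stable against further collision processes. Suppose that one adds to $L$ an energy-conserving operator $L'\ge0$ with rates $O(1/t_{\rm th})$, that is $L'\le\lambda$ with $\lambda=O(\sqrt\Theta)$. By the variational principle, the new value of $R(0)$ lies between the old $R(\lambda)$ and $R(0)$. By (\ref{eq:R}), one still has $D=D_0[\ln\Theta+O(1)]$.

Table I of \cite{SCW} gives $\hbar DV/g=2.280$, $7.323$, $30.14$ and $81.60$ for $\Theta=10$, $20$, $50$ and $100$. The successive slopes of $\hbar DV/(g\Theta)$ against $\ln\Theta$ are $0.20$, $0.26$ and $0.31$. A linear law would require them to tend to zero, whereas (\ref{eq:D}) requires the limit $0.4313$. The published values are consistent with the latter. They also show that the approach is slow: at $\Theta=100$ the leading logarithm alone overestimates $D$ by a factor of about $2.4$.

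\end{document}
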